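\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemmaEC}{Lemma EC.1}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathrm{S}}
\newcommand{\Hi}{\mathrm{H}}
\newcommand{\rs}{r_{\Se}}
\newcommand{\rh}{r_{\Hi}}
\newcommand{\ds}{\delta_{\Se}}
\newcommand{\dH}{\delta_{\Hi}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\title{A Short Proof of the Equilibrium Theorem for Hide-and-Seek\\ with Capacitated Locations and Imperfect Detection}
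\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the zero-sum game in which a hider distributes items among capacitated locations and a seeker inspects some of these locations, each with its own probability of success. Bahamondes and Dahan solved this game in closed form: a sequence of thresholds on the number of items selects one of three equilibrium regime patterns. We give a short, self-contained proof of their theorem. The key observation is that all the thresholds are values of one monotone function along one increasing chain of arguments. Monotonicity then orders the thresholds and yields the inequality on which the hardest regime rests. The three regime patterns become instances of a single strategy profile, which we verify once. The proof is elementary and allows arbitrary ties among the parameters.
\end{abstract}

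\section{Introduction}

In this article, we give a new proof of the main theorem of \citet{BD23}, which solves a \emph{hide-and-seek} game with several resources on each side. A hider stores items in locations of limited capacity, and a seeker simultaneously chooses a limited number of locations to inspect. An inspection succeeds with a probability that depends on the location, and the hider's payoff is the expected number of items that escape. The model describes, for instance, a search for contraband spread over several warehouses.

The theorem gives explicit marginal distributions for a Nash equilibrium (NE), together with the value of the game. It involves two orders on the locations. One first discards the $i$ locations where an inspection can find the least, and then sorts the others by their probability of success. The thresholds that select $i$ are thus defined through a different permutation for each $i$. The original proof relates consecutive permutations by tracking the position of the discarded location. This takes four auxiliary lemmas and several case distinctions, after which each of three regime patterns is verified separately. We therefore ask two questions: \emph{(i) Can the thresholds be compared without comparing the permutations?} \emph{(ii) Can one argument cover all three regime patterns?}

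\subsection{Contributions}

We answer both questions affirmatively. First, we write every threshold as a value of a single function $h$, which counts the items the hider needs in order to carry out a simple plan (Lemma~\ref{lem:chain}). This function involves no permutation, and it is visibly monotone. The ordering of the thresholds follows at once. So does the delicate step of the theorem, namely the upper bound on the seeker's leftover resources in the third regime pattern.

Second, we express the three regime patterns as one strategy profile, described by two levels $\alpha$ and $\beta$ (Theorem~\ref{thm:main}). Feasibility, optimality, and the value are then each checked once.

We obtain Theorem~1 of \citet{BD23} in full, including the whole family of inspection strategies in the second regime pattern and the statements about mixed strategies. The argument also covers the boundary budgets that they treat separately, and it recovers their quadratic time solution with linear support (Corollary~\ref{cor:time}). It relies on no outside result. We do not revisit their Proposition~2, a separate result on when the equilibrium conditions are also necessary.

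\subsection{Related Work}

Hide-and-seek games go back to \citet{vN53}. \citet{GC14} treat one hidden object under imperfect detection, and \citet{DR18} treat several objects in locations of unit capacity. The present model, the theorem, and the parameters $k_i,\ell_i,\nu_i,\tau_i$ are due to \citet{BD23}. We also follow them in passing to marginals and in viewing best responses as continuous knapsack problems. Our statement numbers and comparisons refer to their January 2023 preprint; we have not examined the supplement to the journal version. Later work studies overlapping monitoring sets \citep{BD24} and incomplete information \citep{MD25}.

The idea of certifying an equilibrium by one level for each player is known from additive security games. \citet{KCP11} use such levels, and they compute an equilibrium by gradually raising the defender's budget. \citet{CB22} classify the equilibria of those games and give closed forms for each type. Our chain is close in spirit to the first of these works, since it can be read as raising the hider's budget. What we add is the identification of the thresholds of \citet{BD23} with the values of a monotone function, and the short proof that results. Other bilinear search games, in which one player chooses a point of a polymatroid base, are studied by \citet{HL23} and \citet{YLB26}.

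To turn marginals into mixed strategies, \citet{BD23} extend an algorithm of \citet{DR18}. We use instead the systematic sampling of \citet{Madow49}, known in security games as comb sampling \citep{Tsai10}.

Section~\ref{sec:model} defines the game. Section~\ref{sec:char} presents the chain and the theorem, Section~\ref{sec:comp} deals with computation, and Section~\ref{sec:concl} concludes. The companion at the end of the article contains all proofs.

\section{Problem Description}\label{sec:model}

We write $\lb a,b\rb$ for the set of integers $j$ with $a\le j\le b$. Each location $j\in\lb1,n\rb$ has a \emph{capacity} $c_j\in\Z_{>0}$ and a \emph{detection rate} $p_j\in(0,1]$. Let $m=\sum_j c_j$. The seeker has $\rs\in\Z_{>0}$ inspections, and the hider has $\rh\in\lb1,m\rb$ items. This includes the range $\rs<n$, $\rh<m$ of the original theorem.

For $b\in\Z^n_{>0}$ and $r\in\Z_{>0}$, let
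\[
\widetilde\A(b,r)=\Big\{z\in\R^n:\ 0\le z_j\le b_j \text{ for all } j,\ \ \textstyle\sum_j z_j\le r\Big\},
\qquad \A(b,r)=\widetilde\A(b,r)\cap\Z^n,
\]
and let $\Delta(b,r)$ be the set of probability distributions on $\A(b,r)$. If the seeker plays $x\in\A(\mathbf 1,\rs)$ and the hider plays $y\in\A(c,\rh)$, the expected number of undetected items is
\begin{equation}\label{eq:u}
u(x,y)=\sum_{j=1}^n(1-p_jx_j)\,y_j .
\end{equation}
In the game $\Gamma$, the players draw $x$ and $y$ independently from mixed strategies $\sigma^\Se\in\Delta(\mathbf 1,\rs)$ and $\sigma^\Hi\in\Delta(c,\rh)$. The seeker minimizes, and the hider maximizes, $U(\sigma^\Se,\sigma^\Hi)=\mathbb E[u(x,y)]$. A NE is a pair of strategies each of which is a best response to the other. Its payoff is the \emph{value} of the game.

\section{Analytical Characterization of Equilibrium Strategies}\label{sec:char}

We first replace mixed strategies by their marginals. We then place the thresholds on a monotone chain and state the theorem.

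\subsection{Continuous Equivalence}

For $\sigma\in\Delta(b,r)$, let $\rho(\sigma)=\mathbb E_{z\sim\sigma}[z]$ be its vector of \emph{marginals}.

\begin{lemma}\label{lem:sample}
The map $\rho$ sends $\Delta(b,r)$ onto $\widetilde\A(b,r)$.
\end{lemma}

Let $\widetilde\Gamma$ be the zero-sum game with payoff \eqref{eq:u} in which the seeker picks $x\in\widetilde\A_\Se=\widetilde\A(\mathbf 1,\rs)$ and the hider picks $y\in\widetilde\A_\Hi=\widetilde\A(c,\rh)$.

\begin{proposition}\label{prop:equiv}
A profile $(\sigma^\Se,\sigma^\Hi)$ is a NE of $\Gamma$ if and only if $(\rho(\sigma^\Se),\rho(\sigma^\Hi))$ is a NE of $\widetilde\Gamma$. The two profiles have the same payoff.
\end{proposition}

\subsection{Preliminary Analysis}

We recall the parameters of \citet{BD23}. Let $d_j=p_jc_j$ be the \emph{detection potential} of location $j$. Number the locations so that $d_1\le\dots\le d_n$, and put $d_0=0$. For $i\in\lb0,n-1\rb$, let $\pi^i(1),\dots,\pi^i(n-i)$ list $\lb i+1,n\rb$ by nondecreasing detection rate, with ties broken arbitrarily, and put $p_{\pi^i(0)}=0$. For $s\in\lb0,n-i\rb$, write
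\[
\J^i_s=\{\pi^i(1),\dots,\pi^i(s)\},\qquad
C^i_s=\sum_{j=1}^i c_j+\sum_{j\in\J^i_s}c_j,\qquad
S^i_{s+1}=\sum_{q=s+1}^{n-i}\frac1{p_{\pi^i(q)}} .
\]
The indices and thresholds are $\tau_{-1}=0$ and
\begin{align*}
k_i&=\max\{s\in\lb0,n-i\rb:\ s+p_{\pi^i(s)}S^i_{s+1}<\rs\}, &
\nu_i&=C^i_{k_i}+d_i\,S^i_{k_i+1},\\
\ell_i&=\max\{s\in\lb0,n-i\rb:\ C^i_s+d_i\,S^i_{s+1}<\rh\}, &
\tau_i&=C^i_{k_i}+d_{i+1}S^i_{k_i+1}.
\end{align*}
The set defining $k_i$ contains $0$. The existence of $\ell_i$, for the relevant $i$, is part of the theorem.

Our proof rests on two functions that involve no permutation. For $\alpha,\beta\ge0$ and $\B\subseteq\lb1,n\rb$, let
\[
g_i(\alpha)=\sum_{j=i+1}^n\min\Big\{1,\frac{\alpha}{p_j}\Big\},
\qquad
h(\B,\beta)=\sum_{j\in\B}c_j+\sum_{j\notin\B}\min\Big\{c_j,\frac{\beta}{p_j}\Big\}.
\]
The seeker spends $g_i(\alpha)$ if she ignores $\lb1,i\rb$ and elsewhere brings the detection probability $p_jx_j$ as close to $\alpha$ as she can. The hider spends $h(\B,\beta)$ if he fills $\B$ and elsewhere brings the yield $p_jy_j$ of an inspection as close to $\beta$ as he can. Clearly $g_i(\alpha)$ is nondecreasing in $\alpha$ and nonincreasing in $i$, while $h$ is nondecreasing in both arguments, with sets ordered by inclusion.

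Evaluating the minima gives the two identities that link these functions to the parameters:
\begin{alignat}{2}
g_i(\alpha)&=s+\alpha S^i_{s+1} &\qquad&\text{if } p_{\pi^i(s)}\le\alpha\le p_{\pi^i(s+1)},\label{eq:g}\\
h(\B,\beta)&=C^i_s+\beta S^i_{s+1} &&\text{if } d_i\le\beta\le d_{i+1}\text{ and }\B\setminus\lb1,i\rb=\J^i_s.\label{eq:h}
\end{alignat}
In \eqref{eq:g}, the upper bound on $\alpha$ is dropped when $s=n-i$. In \eqref{eq:h}, each location $j\le i$ contributes $c_j$ \emph{whether or not it belongs to $\B$}, because $d_j\le\beta$. This is why we never need to know where location $i$ falls in $\pi^{i-1}$.

Finally, define
\[
\B_{-1}=\emptyset,\qquad \B_i=\{j\in\lb1,n\rb:\ g_i(p_j)<\rs\}\quad\text{for } i\in\lb0,n-1\rb .
\]

\begin{lemma}\label{lem:chain}
For every $i\in\lb0,n-1\rb$, we have $\B_{i-1}\subseteq\B_i$ and
\[
\tau_{i-1}=h(\B_{i-1},d_i),\qquad \nu_i=h(\B_i,d_i),\qquad \tau_i=h(\B_i,d_{i+1}).
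\]
Consequently, $0=\tau_{-1}\le\nu_0\le\tau_0\le\dots\le\nu_{n-1}\le\tau_{n-1}=m$.
\end{lemma}

In other words, the thresholds are the values of $h$ along the chain
\[
(\B_{-1},d_0)\to(\B_0,d_0)\to(\B_0,d_1)\to(\B_1,d_1)\to\dots\to(\B_{n-1},d_n),
\]
whose steps alternately enlarge the set and raise the level. The equilibrium lies on the step where $h$ reaches $\rh$. A step that raises the level gives Regime Pattern~1. A step that enlarges the set gives Regime Pattern~2 if it is the first step, and Regime Pattern~3 otherwise.

\subsection{Analytical Characterization}

By Lemma~\ref{lem:chain}, exactly one $i\in\lb0,n-1\rb$ satisfies $\tau_{i-1}<\rh\le\tau_i$. This is the index $i^*$ of \citet{BD23}. We state their theorem with the three regime patterns merged, and write the patterns out afterwards.

\begin{theorem}[\citealp{BD23}]\label{thm:main}
Let $\tau_{i-1}<\rh\le\tau_i$. Then $\ell_i$ exists, $\ell_i<n-i$, and $k_i\le\ell_i$ if and only if $\nu_i<\rh$. Put
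\[
t=\min\{k_i,\ell_i\},\qquad w=\pi^i(t+1),\qquad C=C^i_t,\qquad S=S^i_{t+1},
\]
and partition the locations into $\I=\lb1,i\rb$, $\J=\J^i_t$, and $\K=\lb i+1,n\rb\setminus\J$. Define
\[
(\alpha,\beta)=
\begin{cases}
\Big(\dfrac{\rs-t}{S},\ \dfrac{\rh-C}{S}\Big) & \text{if } \nu_i<\rh \quad\text{(Regime Pattern 1)},\\[1.5ex]
(p_w,\ d_i) & \text{if } \rh\le\nu_i \quad\text{(Regime Pattern 2 if $i=0$, and 3 if $i\ge1$)},
\end{cases}
\]
and the leftovers $\ds=\rs-t-\alpha S$ and $\dH=\rh-C-\beta S$. For $j\in\lb1,n\rb$, let
\begin{equation}\label{eq:profile}
x^*_j=\begin{cases}
0 & \text{if } j<i,\\
\ds & \text{if } j=i,\\
1 & \text{if } j\in\J,\\
\alpha/p_j & \text{if } j\in\K,
\end{cases}
\qquad\qquad
y^*_j=\begin{cases}
c_j & \text{if } j\in\I\cup\J,\\
\beta/p_j+\dH & \text{if } j=w,\\
\beta/p_j & \text{if } j\in\K\setminus\{w\}.
\end{cases}
\end{equation}
Then $(x^*,y^*)$ lies in $\widetilde\A_\Se\times\widetilde\A_\Hi$ and is a NE of $\widetilde\Gamma$. In Regime Pattern~2, so is $(x,y^*)$ for every $x\in\widetilde\A_\Se$ with $x\ge x^*$. Every mixed profile whose marginals form one of these pairs is a NE of $\Gamma$, and both games have the value
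\begin{equation}\label{eq:value}
V=\rh-\sum_{j\in\J}d_j-\alpha(\rh-C)-\beta\,\ds .
\end{equation}
\end{theorem}

Substituting $\alpha$ and $\beta$ gives the formulas of the original statement, as follows. In every case, the hider fills $\I\cup\J$ and the seeker inspects $\J$ with probability one.

\medskip\noindent\textbf{Regime Pattern 1: $\nu_i<\rh\le\tau_i$.} Here $t=k_i\le\ell_i$ and both leftovers vanish. The seeker ignores $\I$, and for $j\in\K$,
\[
x^*_j=\frac{\rs-k_i}{p_jS},\qquad y^*_j=\frac{\rh-C}{p_jS}.
\]
The value is $\rh-\sum_{j\in\J}d_j-(\rs-k_i)(\rh-C)/S$.

\medskip\noindent\textbf{Regime Pattern 2: $i=0$ and $0<\rh\le\nu_0$.} Here $t=\ell_0<k_0$ and $\beta=0$. The hider puts $\rh-C$ items in $w$ and none in the rest of $\K$. The seeker may use any $x$ with $x_j=1$ on $\J\cup\{w\}$, with $p_w/p_j\le x_j\le1$ on $\K\setminus\{w\}$, and with $\sum_jx_j\le\rs$. The value is $\rh-\sum_{j\in\J}d_j-p_w(\rh-C)$.

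\medskip\noindent\textbf{Regime Pattern 3: $i\ge1$ and $\tau_{i-1}<\rh\le\nu_i$.} Here $t=\ell_i<k_i$. The seeker ignores $\I\setminus\{i\}$, and for $j\in\K\setminus\{w\}$,
\[
x^*_i=\rs-\ell_i-p_wS,\qquad x^*_w=1,\qquad x^*_j=\frac{p_w}{p_j},\qquad
y^*_w=\rh-C-d_iS^i_{\ell_i+2},\qquad y^*_j=\frac{d_i}{p_j}.
\]
The value is $\rh-d_i(\rs-\ell_i-p_wS)-\sum_{j\in\J}d_j-p_w(\rh-C)$.

\begin{example}
We trace the chain for Example~3 of \citet{BD23}, where $p=(\frac18,\frac14,\frac13,1,\frac45,\frac56)$, $c=(2,2,4,2,3,5)$, $\rs=4$, and $\rh=10$. The first sets are $\B_0=\{1,2\}$, $\B_1=\{1,2,3\}$, and $\B_2=\{1,2,3,5,6\}$. Along the chain, $h$ takes the values $0,\ 4,\ \frac{449}{80},\ \frac{709}{80},\ \frac{389}{40},\ \frac{33}{2},\dots$ It reaches $10$ while $\B_1$ grows into $\B_2$, at the moment location $5$ is added. So we are in Regime Pattern~3 with $i=2$, $w=5$, and $(\alpha,\beta)=(\frac45,\frac12)$. The leftovers are $\ds=\frac6{25}$ and $\dH=\frac{11}{40}$, which gives
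\[
x^*=\big(0,\tfrac6{25},1,\tfrac45,1,\tfrac{24}{25}\big),\qquad
y^*=\big(2,2,4,\tfrac12,\tfrac9{10},\tfrac35\big),\qquad V=\tfrac{521}{75}.
\]
\end{example}

\section{Equilibrium Computation}\label{sec:comp}

It remains to realize the marginals by mixed strategies. Given $v\in\widetilde\A(b,r)$, let $s_0=0$ and $s_j=v_1+\dots+v_j$. Systematic sampling draws one number $\theta$ uniformly from $[0,1)$ and plays
\begin{equation}\label{eq:sample}
z_j(\theta)=\lfloor s_j+\theta\rfloor-\lfloor s_{j-1}+\theta\rfloor,\qquad j\in\lb1,n\rb .
\end{equation}
This rule proves Lemma~\ref{lem:sample}, and it also gives the computational guarantee of \citet[Corollary~1]{BD23}. We count arithmetic operations, comparisons, and roundings at unit cost.

\begin{corollary}\label{cor:time}
The profile \eqref{eq:profile} can be computed in time $O(n\log n)$. A NE of $\Gamma$ in which each player uses at most $n+1$ pure actions can be listed in time $O(n^2)$.
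\end{corollary}

\section{Conclusion}\label{sec:concl}

We proved the equilibrium theorem of \citet{BD23} by reading its thresholds as the values of one monotone function along a chain. The step on which this function reaches the hider's budget determines two levels, and these levels certify the equilibrium in all three regime patterns. The part of the proof that concerns $\widetilde\Gamma$ never uses integrality, so it holds for real capacities $c_j>0$ and real budgets $\rs>0$ and $0<\rh\le m$. It would be interesting to know whether a similar chain exists when locations also carry different values.

\begin{thebibliography}{99}\small

\bibitem[Bahamondes and Dahan(2023)]{BD23}
Bahamondes B, Dahan M (2023) Hide-and-seek game with capacitated locations and imperfect detection. arXiv:2301.11541. Journal version in \emph{Decision Analysis}, doi:10.1287/deca.2023.0012.

\bibitem[Bahamondes and Dahan(2024)]{BD24}
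Bahamondes B, Dahan M (2024) Inspection game with location-specific detection capabilities: Exact and approximate algorithms for strategic resource coordination. arXiv:2404.11545.

\bibitem[Clanin and Bhattacharya(2022)]{CB22}
Clanin J, Bhattacharya S (2022) Additive security games: Structure and optimization. arXiv:2208.02298.

\bibitem[Dziubi\'nski and Roy(2018)]{DR18}
Dziubi\'nski M, Roy J (2018) Hide and seek game with multiple resources. \emph{Proc. 11th Internat. Sympos. Algorithmic Game Theory}.

\bibitem[Gal and Casas(2014)]{GC14}
Gal S, Casas J (2014) Succession of hide--seek and pursuit--evasion at heterogeneous locations. \emph{J. Royal Soc. Interface} 11(94):20140062.

\bibitem[Hellerstein and Lidbetter(2021)]{HL23}
Hellerstein L, Lidbetter T (2021) A game theoretic approach to a problem in polymatroid maximization. arXiv:2104.10236.

\bibitem[Korzhyk et~al.(2011)]{KCP11}
Korzhyk D, Conitzer V, Parr R (2011) Security games with multiple attacker resources. \emph{Proc. 22nd Internat. Joint Conf. Artificial Intelligence}.

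\bibitem[Madow(1949)]{Madow49}
Madow WG (1949) On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20(3):333--354.

\bibitem[McCann and Dahan(2025)]{MD25}
McCann B, Dahan M (2025) Inspection games with incomplete information and heterogeneous resources. Preprint, Optimization Online.

\bibitem[Tsai et~al.(2010)]{Tsai10}
Tsai J, Yin Z, Kwak J, Kempe D, Kiekintveld C, Tambe M (2010) Urban security: Game-theoretic resource allocation in networked physical domains. \emph{Proc. 24th AAAI Conf. Artificial Intelligence}.

\bibitem[von Neumann(1953)]{vN53}
von Neumann J (1953) A certain zero-sum two-person game equivalent to the optimal assignment problem. \emph{Contributions to the Theory of Games}, vol.~2 (Princeton University Press), 5--12.

\bibitem[Yao et~al.(2026)]{YLB26}
Yao M, Lidbetter T, Baykal-G\"ursoy M (2026) Quiz show games: Searching with bimodal hiding. arXiv:2607.12867.

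\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\begin{center}{\Large\bfseries Proofs of Statements}\end{center}

\section{Proofs of Section~\ref{sec:char}}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Marginals lie in $\widetilde\A(b,r)$ by convexity. Conversely, let $v\in\widetilde\A(b,r)$ and define $z(\theta)$ by \eqref{eq:sample}. Since $b_j$ and $r$ are integers, $0\le z_j(\theta)\le b_j$ and $\sum_jz_j(\theta)=\lfloor s_n+\theta\rfloor\le r$. Since $\mathbb E\lfloor a+\theta\rfloor=a$ for every real $a$, we have $\mathbb E[z(\theta)]=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
By independence, $U(\sigma^\Se,\sigma^\Hi)=u(\rho(\sigma^\Se),\rho(\sigma^\Hi))$. By Lemma~\ref{lem:sample}, the marginals of a player's mixed strategies are exactly that player's strategies in $\widetilde\Gamma$. Hence a profitable deviation exists in one game if and only if one exists in the other.
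\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The inclusion $\B_{i-1}\subseteq\B_i$ is trivial for $i=0$, and it follows from $g_i\le g_{i-1}$ otherwise. By \eqref{eq:g}, $k_i$ is the largest $s$ with $g_i(p_{\pi^i(s)})<\rs$. Since $g_i$ is nondecreasing, this gives
\begin{equation}\label{eq:prefix}
\B_i\setminus\lb1,i\rb=\J^i_{k_i}.
\end{equation}
Now \eqref{eq:h} yields $\nu_i=h(\B_i,d_i)$ and $\tau_i=h(\B_i,d_{i+1})$. The latter formula also holds for $i=-1$, as $h(\emptyset,0)=0$. The thresholds are ordered because $h$ is monotone, and $\tau_{n-1}=m$ because $h(\B,d_n)=m$ for every $\B$.
\end{proof}

We recognize best responses by the usual optimality test for a continuous knapsack.

\begin{lemmaEC}
Let $z^*\in\widetilde\A(b,r)$, $v\in\R^n$, and $\lambda\ge0$. Suppose that $z^*_j=b_j$ whenever $v_j>\lambda$, that $z^*_j=0$ whenever $v_j<\lambda$, and that $\lambda\sum_jz^*_j=\lambda r$. Then $z^*$ maximizes $\sum_jv_jz_j$ over $\widetilde\A(b,r)$.
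\end{lemmaEC}

\begin{proof}
For $z\in\widetilde\A(b,r)$, we have $\sum_jv_j(z_j-z^*_j)=\sum_j(v_j-\lambda)(z_j-z^*_j)+\lambda\big(\sum_jz_j-r\big)$, and no term on the right is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The indices.} By \eqref{eq:h}, the expression $C^i_s+d_iS^i_{s+1}$ in the definition of $\ell_i$ equals $h(\J^i_s,d_i)$, so it is nondecreasing in $s$. At $s=0$, it is at most $h(\B_{i-1},d_i)=\tau_{i-1}<\rh$. At $s=k_i$, it equals $\nu_i$. At $s=n-i$, it equals $m\ge\rh$. Hence $\ell_i$ exists, $\ell_i<n-i$, and $k_i\le\ell_i$ if and only if $\nu_i<\rh$. In particular, $w$ is defined and $S>0$.

\medskip\noindent\emph{Step 2: Bounds on the levels and the leftovers.} We claim that
\begin{gather}
p_{\pi^i(t)}\le\alpha\le p_w,\qquad d_i\le\beta\le d_{i+1},\label{eq:levels}\\
0\le\dH\le c_w-\beta/p_w,\label{eq:dH}\\
0\le\ds,\qquad\text{and}\qquad \ds\le\min\{1,\alpha/p_i\}\ \text{ if } i\ge1.\label{eq:dS}
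\end{gather}

In Regime Pattern~1, we have $t=k_i$. The definition of $k_i$ with \eqref{eq:g}, and the condition $\nu_i<\rh\le\tau_i$, read
\[
t+p_{\pi^i(t)}S<\rs\le t+p_wS,\qquad C+d_iS<\rh\le C+d_{i+1}S .
\]
This gives \eqref{eq:levels}. Both leftovers vanish and $\beta\le d_{i+1}\le d_w$, so \eqref{eq:dH} and \eqref{eq:dS} hold too.

In Regime Patterns~2 and~3, we have $t=\ell_i<k_i$ and $(\alpha,\beta)=(p_w,d_i)$, so \eqref{eq:levels} is immediate. The definition of $\ell_i$ reads
\begin{equation}\label{eq:ell}
C+\beta S<\rh\le h(\J^i_{t+1},d_i)=C+\beta S+c_w-\beta/p_w,
\end{equation}
which gives \eqref{eq:dH}. By \eqref{eq:g}, $\ds=\rs-g_i(p_w)$. This is positive, because $t<k_i$ and \eqref{eq:prefix} imply $w\in\B_i$. Now let $i\ge1$. If $g_{i-1}(p_w)<\rs$, then $\J^i_{t+1}\subseteq\B_{i-1}$, since no location of $\J^i_{t+1}$ has a detection rate above $p_w$. By \eqref{eq:ell} and the monotonicity of $h$, we would get
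\[
\rh\le h(\J^i_{t+1},d_i)\le h(\B_{i-1},d_i)=\tau_{i-1},
\]
contrary to the choice of $i$. Therefore $\ds\le g_{i-1}(p_w)-g_i(p_w)=\min\{1,\alpha/p_i\}$, and the claim is proved.

\medskip\noindent\emph{Step 3: The equilibrium.} By \eqref{eq:levels}, $0\le\alpha\le p_j$ and $0\le\beta\le d_j$ for all $j\in\K$. With \eqref{eq:dH} and \eqref{eq:dS}, this shows $0\le x^*_j\le1$ and $0\le y^*_j\le c_j$ for all $j$. By the definition of the leftovers, $\sum_jy^*_j=\rh$ and $\sum_jx^*_j=\rs$, except that in Regime Pattern~2 the amount $\ds\ge0$ is left unused. So the profile is feasible.

Against $x^*$, the hider maximizes $\sum_j(1-p_jx^*_j)y_j$. On $\K$, we have $p_jx^*_j=\alpha$. On $\I\cup\J$, we have $p_jx^*_j\le\alpha$ by \eqref{eq:levels} and \eqref{eq:dS}, and $y^*_j=c_j$. The hider's budget is exhausted, so Lemma~EC.1 with $\lambda=1-\alpha\ge0$ shows that $y^*$ is a best response.

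Against $y^*$, the seeker maximizes $\sum_jp_jy^*_jx_j$. By \eqref{eq:levels} and \eqref{eq:dH}, $p_jy^*_j$ is at most $\beta$ on $\I$, at least $\beta$ on $\J\cup\{w\}$, and equal to $\beta$ elsewhere.
\begin{itemize}
\item[--] If $p_jy^*_j>\beta$, then either $j\in\J$, or $j=w$ and $\dH>0$, which forces $\alpha=p_w$. In both cases $x^*_j=1$.
\item[--] If $p_jy^*_j<\beta$, then either $j<i$, or $j=i$ and $d_i<\beta$, which forces Regime Pattern~1 and $\ds=0$. In both cases $x^*_j=0$.
\end{itemize}
The seeker's budget is exhausted unless $\beta=0$, so Lemma~EC.1 with $\lambda=\beta$ shows that $x^*$ is a best response. Thus $(x^*,y^*)$ is a NE of $\widetilde\Gamma$.

Its payoff is $\rh-\sum_jp_jx^*_jy^*_j$. The set $\J$ contributes $\sum_{j\in\J}d_j$ to this sum, and $\K$ contributes $\alpha\sum_{j\in\K}y^*_j=\alpha(\rh-C)$. The set $\I$ contributes $\beta\ds$, which is $d_i\ds$ in Regime Pattern~3 and zero otherwise. This proves \eqref{eq:value} for $\widetilde\Gamma$.

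In Regime Pattern~2, let $x\in\widetilde\A_\Se$ satisfy $x\ge x^*$. Then $x$ differs from $x^*$ only on $\K\setminus\{w\}$, where $y^*$ vanishes. Hence $u(x,y^*)=V$, and $x$ is also a best response to $y^*$. Moreover, $u(x,y)\le u(x^*,y)\le V$ for all $y\in\widetilde\A_\Hi$, so $(x,y^*)$ is a NE.

Finally, mixed strategies with these marginals exist by Lemma~\ref{lem:sample}. By Proposition~\ref{prop:equiv}, any such pair is a NE of $\Gamma$ with payoff $V$.
\end{proof}

\section{Proofs of Section~\ref{sec:comp}}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Sort the locations once by detection potential and once by detection rate. For a given $i$, we can then extract $\pi^i$ and compute $k_i$, $\nu_i$, and $\tau_i$ with partial sums in time $O(n)$. By Lemma~\ref{lem:chain}, binary search finds the $i$ with $\tau_{i-1}<\rh\le\tau_i$ after $O(\log n)$ such evaluations. Computing $\ell_i$ and \eqref{eq:profile} takes $O(n)$ further steps.

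Next, apply \eqref{eq:sample} to $x^*$ and to $y^*$. As $\theta$ runs through $[0,1)$, each of the $n$ numbers $\lfloor s_j+\theta\rfloor$ with $j\ge1$ changes at most once, at $\theta=\lceil s_j\rceil-s_j$. These points cut $[0,1)$ into at most $n+1$ intervals on which $z(\theta)$ is constant. For each interval, we list its action in time $O(n)$ and take its length as the probability. The resulting strategies have marginals $x^*$ and $y^*$, so they form a NE of $\Gamma$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
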